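# Tree-Residue Vertex-Breaking: a parity theorem and the complete counting and parsimonious classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine and Rudoy classified every degree-restricted, planar and simple variant of Tree-Residue Vertex-Breaking (TRVB) as polynomial or NP-complete. For every such variant we determine whether it is ASP-complete, the complexity of counting its solutions, and the complexity of counting them modulo each prime. These classifications differ from the decision dichotomy in two main ways. First, every 4-regular multigraph has an even number of partitions into an independent set and an induced tree. Apart from a trivial doubling at breakable leaves, this is the only obstruction to ASP-completeness of an NP-complete variant. Second, counting is #P-complete already for simple planar cubic graphs, where the decision problem is polynomial.

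## 1. Introduction

An *instance* of TRVB is a nonempty multigraph $G$ without isolated vertices, with each vertex marked *breakable* or *unbreakable*. Breaking a vertex of degree $d$ replaces it by $d$ leaves. A *solution* is a set $S$ of breakable vertices whose breaking turns $G$ into a tree. Equivalently, $G^\circ-S$ is a tree, where $G^\circ$ is obtained from $G$ by placing a node in the middle of every edge. Let $N(G)$ be the number of solutions.

If all vertices are breakable and $G$ has at least two edges, then $S$ is a solution exactly when $S$ is independent and $G-S$ is a tree. Breaking a leaf changes nothing, so making an unbreakable leaf breakable doubles $N$.

A *variant* $(\mathcal C,B,U)$ restricts the degrees of breakable vertices to $B$, the degrees of unbreakable vertices to $U$, and the graph to the class $\mathcal C$. The class is one of four: all multigraphs, planar multigraphs, simple graphs, or simple planar graphs. As in [DR], membership of $d$ in $B$ and $U$ is assumed decidable in time polynomial in $d$. Call a variant

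- *void* if $\mathcal C$ is the class of simple planar graphs, $B\cap\{1,\dots,5\}=\emptyset$ and $U\cap\{1,\dots,4\}=\emptyset$;
- *hard* if it is not void and $B$ contains some $k\ge4$.

An NP search problem is *ASP-complete* if every NP search problem reduces to it in polynomial time, with a polynomial-time bijection between the solution sets. This implies NP-completeness and #P-completeness. It also implies that, for each fixed $j$, it is NP-complete to decide whether there is a solution other than $j$ given ones [YS].

By *counting mod $p$* we mean deciding whether $N(G)\not\equiv0\pmod p$. We use Turing reductions for #P and many-one reductions for $\mathrm{Mod}_p\mathrm P$.

### Previous results

**Theorem A** (Demaine and Rudoy [DR]). *No instance of a void variant has a solution. The decision problem is polynomial if $B\subseteq\{1,2,3\}$, and NP-complete for every hard variant.*

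The strongest later result known to us covers three families of planar multigraphs.

**Theorem B** (MIT Hardness Group [MHG, Theorems 3.2–3.4]). *On planar multigraphs, TRVB is ASP-complete for $(B,U)=(\{k\},\{4\})$ with $k\ge4$, for $(\{4\},\{1\})$, and for $(\{6\},\emptyset)$.*

Counting spanning trees of 3-uniform hypergraphs is #P-complete, by a construction of Thomassen [CMSS, GM]. Hence counting TRVB solutions is #P-complete for $B=\{3\}$ if nonplanar graphs and unbreakable vertices of arbitrary degree are allowed. The parity of the number of these spanning trees is given by the Pfaffian formula of Masbaum and Vaintrob [MV].

### New results

Call a hard variant *exceptional* if

- **(E1)** $B\subseteq\{1,4\}$ and $U\subseteq\{2\}$, or
- **(E2)** $(\mathcal C,B\setminus\{1\},U)$ is void.

**Theorem 1.** *Every non-void variant belongs to exactly one row of the following table. Here $p$ is any odd prime.*

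| Variant | Decision [DR] | Counting | Mod $p$ | Mod 2 | ASP-complete? |
|---|---|---|---|---|---|
| $B\subseteq\{1,2\}$ | P | FP | P | P | no, unless P = NP |
| $3\in B\subseteq\{1,2,3\}$ | P | #P-complete | $\mathrm{Mod}_p$P-complete | P | no, unless P = NP |
| hard, exceptional | NP-complete | #P-complete | $\mathrm{Mod}_p$P-complete | always even | no, unconditionally |
| hard, not exceptional | NP-complete | #P-complete | $\mathrm{Mod}_p$P-complete | $\oplus$P-complete | yes |

Exception (E2) only reflects the doubling at breakable leaves. Exception (E1) includes the 4-regular variant that Demaine and Rudoy use in their application to grid graphs. It comes from the following analogue of Smith's theorem on Hamiltonian cycles in cubic graphs [T].

**Theorem 2.** *Every 4-regular multigraph has an even number of independent sets $S$ such that $G-S$ is a tree.*

The factor 2 is best possible in a strong sense.

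**Theorem 3.** *Every NP search problem reduces in polynomial time to TRVB on simple planar 4-regular graphs with all vertices breakable, so that each original solution corresponds to exactly two TRVB solutions.*

Thus, given such a graph and $j$ of its solutions, a further solution always exists when $j$ is odd. Deciding whether one exists is NP-complete for each fixed even $j$.

**Theorem 4.** *On simple planar cubic graphs with all vertices breakable, computing $N$ is #P-complete, and counting mod $p$ is $\mathrm{Mod}_p\mathrm P$-complete for every odd prime $p$.*

View $G^\circ$ as the incidence graph of a hypergraph with one hyperedge for each vertex of $G$. Theorem 4 then says that counting spanning trees is #P-complete for 3-uniform 2-regular hypergraphs with planar incidence graph. Both [CMSS] and [GM] ask for a tractable class of 3-uniform hypergraphs that plays the role of planar graphs in Kasteleyn's theorem on perfect matchings. Planarity of the incidence graph does not give such a class unless FP = #P.

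Besides Theorems A and B, we use one external hardness result.

**Theorem C** (Valiant [V]). *Counting perfect matchings of a graph is #P-complete, and counting them mod $p$ is $\mathrm{Mod}_p\mathrm P$-complete for every odd prime $p$.*

The modular statement holds because Valiant's reduction to the permanent multiplies the number of satisfying assignments by a power of 4.

## 2. Gadgets

Subdividing an edge by an unbreakable vertex of degree 2 does not change the set of solutions. We use this freely.

A *gadget* $\Gamma$ is a marked multigraph with at least one dangling edge. The dangling edges are its *terminals*. The graph $\Gamma^\circ$ has a node on every edge, including each terminal. A gadget is *plane* if it is drawn without crossings in a disk, with its terminals ending on the boundary.

A *state* of $\Gamma$ is a set $S$ of breakable vertices such that $\Gamma^\circ-S$ is a forest in which every component contains a terminal. The components define a partition $\pi(S)$ of the terminals. The *signature* of $\Gamma$ is the formal sum $\operatorname{sig}\Gamma=\sum_S[\pi(S)]$ over all states. Every state obeys the following rules.

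- **(R1)** No two adjacent vertices are both broken, and no neighbour of an unbreakable leaf is broken.
- **(R2)** Every cycle contains a broken vertex.
- **(R3)** Every triangle, and every cycle of length two, contains exactly one broken vertex.

Violating (R1) creates a component without a terminal. Rule (R2) is acyclicity, and (R3) follows from the other two.

For partitions $\pi,\rho$ of the terminals, form the bipartite multigraph with a vertex for each block of $\pi$, a vertex for each block of $\rho$, and an edge for each terminal, joining the two blocks that contain it. Put $\langle\pi,\rho\rangle=1$ if this is a tree, and $0$ otherwise. Extend this pairing bilinearly.

Suppose $G$ is obtained by gluing gadgets $\Gamma$ and $\Delta$ along their terminals. A set is a solution of $G$ exactly when its two restrictions are states whose partitions pair to 1. Hence

$$N(G)=\langle\operatorname{sig}\Gamma,\operatorname{sig}\Delta\rangle. \tag{1}$$

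In particular, replacing a one-state gadget by another with the same signature gives a bijection on solutions, efficiently computable in both directions. The same holds for states when the replacement is made inside a larger gadget.

We use two kinds of gadgets with $d$ terminals and **exactly one state**.

- In a *$d$-junction*, all terminals lie in one block. It simulates an unbreakable vertex of degree $d$. A *wire* is a 2-junction.
- In a *$d$-cap*, all terminals lie in different blocks. It simulates $d$ unbreakable leaves.

Vertices in our constructions are breakable unless stated otherwise.

## 3. Parity

Let $G$ be a loopless instance without breakable leaves, and fix an edge $e_0$. A *selection* assigns to each vertex $v$ a set $A_v$ of edges at $v$ such that

1. either $A_v$ omits exactly one edge at $v$, or $v$ is breakable and $A_v=\emptyset$; and
2. every edge other than $e_0$ lies in exactly one $A_v$, and $e_0$ lies in none.

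The next lemma uses the cancellation of cycles familiar from the matrix-tree and Pfaffian-tree theorems (see [CMSS]).

**Lemma 5.** *The number of selections is congruent to $N(G)$ modulo 2.*

*Proof.* Fix the set $S$ of breakable vertices with $A_v=\emptyset$. In $G^\circ-S$, orient the edge between a vertex $v$ and an edge-node $e$ towards $v$ if $e\in A_v$, and towards $e$ otherwise. This is a bijection from the selections with this $S$ to the orientations in which $e_0$ has outdegree 0 and every other node has outdegree 1.

By counting edges, such an orientation exists only if the component of $e_0$ is a tree and every other component has exactly one cycle. In that case there are $2^c$ such orientations, where $c$ is the number of other components. So the number is odd exactly when $G^\circ-S$ is a tree. ∎

**Proof of Theorem 2.** Mark all vertices breakable. If $G$ has a loop there is no solution, so assume it has none.

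Give each edge $e\ne e_0$ a variable $x_e$. Give $e_0$ the variable $y$ at one end and the variable $z$ at the other. Let $s_i(v)$ be the $i$-th elementary symmetric polynomial in the four variables at $v$. Over $\mathbb F_2$, put

$$F=\prod_v\bigl(1+s_3(v)\bigr),\qquad X=\prod_{e\ne e_0}x_e .$$

By Lemma 5, $N(G)\bmod 2$ is the coefficient $[X]F$.

Adjoin a variable $t$ with $t^3=0$. Let $\varphi$ be the ring homomorphism that sends each original variable $\xi$ to $\xi+t+t^2\xi^2$. For three distinct variables,

$$\varphi(abc)=abc+t(ab+ac+bc)+t^2(a+b+c)(1+abc).$$

Summing over the four triples at a vertex gives

$$\varphi(s_3)=s_3+2ts_2+t^2(3s_1+s_1s_3-4s_4)=s_3+t^2s_1(1+s_3).$$

Thus $\varphi(1+s_3)=(1+t^2s_1)(1+s_3)$. Each $x_e$ occurs at two vertices, so $\sum_v s_1(v)=y+z$. Therefore

$$\varphi(F)=\bigl(1+t^2(y+z)\bigr)F. \tag{2}$$

Compare the coefficients of the monomial $t^2yX$ in (2). On the right it is $[X]F$.

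For the left side, let $M$ be a monomial of $F$. It has degree at most 2 in each $x_e$, and at most 1 in each of $y$ and $z$. We have

$$\varphi(1)=1,\qquad \varphi(\xi)=\xi+t+t^2\xi^2,\qquad \varphi(\xi^2)=\xi^2+t^2 .$$

So a term in the expansion of $\varphi(M)$ has degree exactly 1 in $\xi$ only if $M$ has degree 1 in $\xi$ and the summand $\xi$ is chosen from $\varphi(\xi)$. Apply this to $y$ and to every $x_e$. To obtain $t^2yX$, the remaining factor, which is $1$ or $\varphi(z)$, would have to contain the monomial $t^2$. Neither does.

The coefficient on the left is therefore 0, and so $[X]F=0$. ∎

**Lemma 6.** *If $B\subseteq\{1,2,3\}$, then $N(G)\bmod2$ is computable in polynomial time. If $B\subseteq\{1,2\}$, then so is $N(G)$.*

*Proof.* Subdivide every edge twice by unbreakable vertices, so that $G$ is simple. Each breakable leaf contributes a factor 2, so we may assume there are none.

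For the first claim, build a graph $K$, starting with the node set $E(G)$.

- For an unbreakable vertex with edges $e_1,\dots,e_d$, add $d-1$ nodes, the $i$-th adjacent to $e_i$ and $e_{i+1}$.
- For a breakable vertex of degree 3, add a triangle on its three edges.
- For a breakable vertex of degree 2, add a *special* node adjacent to its two edges.

Delete the node $e_0$. If the number of nodes is now odd, add one more special node. Finally, join all special nodes into a clique.

A perfect matching of $K$ gives a selection: $A_v$ is the set of edge-nodes covered by the part of $K$ built for $v$. Conversely, a selection determines the matching uniquely, except on the unused special nodes. These form a clique of even order, which has an odd number of perfect matchings. By Lemma 5, $N(G)$ has the parity of the number of perfect matchings of $K$. This parity is the Pfaffian, and hence also the determinant, of the adjacency matrix of $K$ over $\mathbb F_2$.

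For the second claim, $N(G)=0$ if the unbreakable vertices contain a cycle. Otherwise contract each component of the subgraph they induce, and regard each breakable vertex as an edge. Solutions are the complements of spanning trees of the resulting multigraph, so the matrix-tree theorem applies. ∎

## 4. ASP-completeness for planar multigraphs

### 4.1 Degree at least five

**Lemma 7.** *For every $k\ge5$, TRVB on planar multigraphs with $(B,U)=(\{k\},\emptyset)$ is ASP-complete.*

*Proof.* By Theorem B it suffices to build a plane 4-junction from vertices of degree $k$.

We start by generalising the degree-6 gadget of [MHG]. Take vertices $a,b,x$ with one edge $ab$, two edges $xa$, and $k-2$ edges $xb$. Put $k-3$ terminals at $a$ and one at $b$. If $x$ were unbroken, (R3) would break both $a$ and $b$, contrary to (R1). So the only state is $\{x\}$, and this is a plane $(k-2)$-junction.

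Joining seven copies in a chain gives a plane junction with $7(k-2)-12=(k+4)+6(k-5)$ terminals.

A plane $d$-junction with $d>k$ yields a plane $(d-2)$-junction as follows. Take $k$ consecutive terminals. Attach the first $k-1$ to a new vertex $x$ and the last to a new vertex $y$. Add the edge $xy$, and give $y$ another $k-2$ edges as terminals. Treating the old junction as an unbreakable vertex, (R2) forces $x$ to be broken, and then (R1) forces $y$ to be unbroken. This is a state, and it connects all terminals.

Repeat this until $k+4$ terminals remain. Then attach $k$ consecutive terminals to one new vertex. That vertex must be broken, and we obtain a plane 4-junction. ∎

### 4.2 Degree four with only two leaves

For degree 4 we first show that two leaves can do the work of arbitrarily many.

**Lemma 8.** *TRVB with $(B,U)=(\{4\},\{1\})$ is ASP-complete on plane multigraphs that have exactly two leaves, both on the outer face.*

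*Proof.* We reduce from the planar $(\{4\},\{1\})$ variant of Theorem B. In this proof all leaves are unbreakable and all other vertices have degree 4.

A vertex with two leaves and two terminals is a wire. Insert one into some edge. By the handshake lemma, the number of leaves is now even and positive.

*The fork.* Take a leaf $\ell$ and vertices $x,y$, with one edge $\ell y$ and two edges $xy$. Put one terminal at $y$ and two at $x$. By (R1) $y$ is unbroken, so $x$ is broken. This is a 3-cap containing only one leaf, and we call it a *fork*. It has a plane drawing in which $\ell$ and the three terminals all reach the boundary of the disk.

*Moving a leaf across an edge.* Suppose a leaf $\lambda$ is drawn next to an edge $g$. Subdivide $g$ by three new vertices $v_1,v_2,v_3$. Replace $\lambda$ by a breakable vertex $w$, which keeps the edge of $\lambda$ and is also joined to $v_1,v_2,v_3$. On the other side of $g$, attach the three terminals of a fork to $v_1,v_2,v_3$, with the fork's leaf pointing away from $g$.

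The drawing remains plane. The fork acts as three leaves, so each $v_i$ is unbroken. The triangle $wv_1v_2$ then forces $w$ to be broken. The new piece therefore has one state, in which the two ends of $g$ are connected and the former edge of $\lambda$ is a separate block. This is the signature of the piece it replaced. So solutions are preserved bijectively, and the leaf has been exchanged for one on the other side of $g$.

*Collecting the leaves.* Let the instance have $m$ edges. Compute a plane drawing with at most two bends per edge and coordinates of polynomial size, by applying a straight-line grid drawing algorithm to a subdivision. Draw parallel rays from all leaves, in a direction such that no ray meets another vertex or a bend.

Pull each leaf along its ray, performing the move above whenever it reaches an edge. The rays are disjoint, and all changes take place in thin disjoint neighbourhoods of them. Hence there are only $O(m^2)$ moves. Afterwards all leaves lie on a line, and the rest of the drawing lies on one side of it.

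While more than two leaves remain, replace three consecutive leaves by one fork, again placing its leaf on the line. This preserves solutions bijectively and lowers the number of leaves by two. ∎

**Lemma 9.** *Suppose $4\in B$, and either $B\cap\{2,3\}\ne\emptyset$ or $U\not\subseteq\{2\}$. Then TRVB on planar multigraphs with degree sets $(B,U)$ is ASP-complete.*

*Proof.* Take an instance from Lemma 8. Its two leaves share a face, so they can be replaced by two plane 1-caps or by one plane 2-cap. If $1\in U$, no replacement is needed.

*Case $u\in U$ with $u\ge3$.* Take an unbreakable vertex $v$ of degree $u$, and make one of its edges a terminal. Split the other $u-1$ edges into consecutive groups of size 2 or 3. End each group at its own new vertex of degree 4, whose remaining edges are terminals. All the new vertices must be broken, so this is a plane cap.

Attaching three consecutive terminals of a cap to a new vertex of degree 4, whose fourth edge is a terminal, forces that vertex to be unbroken. The result is a cap with two fewer terminals. Repeating this gives a 1-cap or a 2-cap.

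*Case $3\in B$.* Take vertices $a,b,x$ with one edge $ab$, two edges $xa$, two edges $xb$, and a terminal at $b$. Their degrees are $3,4,4$. As in Lemma 7, the only state is $\{x\}$. This is a plane 1-cap.

*Case $2\in B$.* Here we argue globally. Let the instance have $n$ vertices of degree 4, and hence $2n+1$ edges. A solution of size $s$ produces a tree on $n+2+3s$ vertices, so $n=3s$. If $3\nmid n$, output a fixed instance without solutions, such as one vertex with two loops.

If $3\mid n$, identify the two leaves into one breakable vertex $w$ of degree 2. The solutions that break $w$ correspond exactly to the old solutions. A solution of size $s$ that does not break $w$ would give $n+1+3s=2n+2$, which is impossible when $3\mid n$. ∎

## 5. Simple graphs

Replacing every edge of a multigraph by a path through two copies of a simple wire produces a simple graph. Solutions are preserved bijectively, and planarity is preserved if the wire is plane.

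This is the strategy of [DR], but their gadgets are not required to have a unique state. The gadgets in cases (a)–(c) below follow [DR]. Case (d) has the same parameters as their degree-5 gadget, and we prove the uniqueness that we need. Their gadgets for breakable degrees 2 and 3 have several states, so cases (e) and (f) use new constructions.

The *core* is the graph consisting of a path $q_1q_2q_3q_4$ and two vertices $p,p'$, each adjacent to all four $q_i$.

**Lemma 10.** *If a gadget contains the core as a subgraph, then every state breaks $p$ and $p'$ and none of the $q_i$.*

*Proof.* Apply (R3) to the triangles $pq_1q_2$ and $p'q_1q_2$. It shows that $p$ and $p'$ are both broken or both unbroken. If both are unbroken, the cycles $pq_ip'q_j$ allow at most one unbroken $q_i$. Then two adjacent $q_i$ are broken, contrary to (R1). So $p$ and $p'$ are broken, and (R1) finishes the proof. ∎

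**Lemma 11.** *Let $1\notin B$ and let $k\in B$ with $k\ge4$. There is a simple wire with degrees allowed by $(B,U)$. If $B\cap\{2,3,4,5\}\neq\emptyset$ or $U\cap\{1,2,3,4\}\ne\emptyset$, there is a simple plane one.*

*Proof.* In each case we show that only one set of broken vertices is possible. That set is independent, and the other vertices induce a tree that carries all terminals. So it is indeed a state with a single block.

**(a) No planarity required, or $k=4$.** Take a path $q_1\cdots q_k$ with a terminal at each end, and $k-2$ further vertices adjacent to every $q_i$. All degrees are $k$. By Lemma 10 the further vertices are all broken, so the $q_i$ are unbroken. For $k=4$ this gadget is plane, which settles the case $4\in B$.

**(b) $1\in U$ or $2\in U$.** Use a vertex of degree $k$ with $k-2$ unbreakable leaves, or an unbreakable vertex of degree 2, respectively.

**(c) $u\in U$ with $u\in\{3,4\}$.** Take a path of $k$ unbreakable vertices with a terminal at each end. Add $u-2$ breakable vertices adjacent to the whole path, at most one on each side. By (R2) they are broken.

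**(d) $5\in B$.** Let $D$ be the plane dodecahedron, with a Hamiltonian cycle $q_1\cdots q_{20}q_1$. In each of the twelve faces $f$, put a vertex $p_f$ adjacent to the five corners of $f$. Delete all edges of $D$ except those of the path $P=q_1\cdots q_{20}$. Add terminals at $q_1$ and $q_{20}$, which share a face because the edge between them was deleted. This gadget is simple and plane, and all its degrees are 5.

If faces $f,f'$ share an edge of $P$, then by (R3) $p_f$ and $p_{f'}$ are both broken or both unbroken. The edges of $D$ outside $P$ form a perfect matching plus one edge, so they contain no cycle. By planar duality, the duals of the edges of $P$ therefore connect all twelve faces. Hence either all the $p_f$ are broken or none is.

Suppose none is. Every edge $uv$ of $D$, with faces $f$ and $f'$, gives a cycle $u\,p_f\,v\,p_{f'}$ in the gadget, so $u$ or $v$ is broken. Each pentagon then has at least three broken corners. Every vertex lies on three pentagons, so at least 12 of the $q_i$ are broken. But (R1) on $P$ allows at most 10. Thus all the $p_f$ are broken and no $q_i$ is.

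In the remaining cases we may assume $k\ge6$. Draw the core with its path horizontal, $p$ above and $p'$ below. Add a terminal going left from $q_1$ and one going right from $q_4$. All six vertices now have degree 4. We raise these degrees to $k$, and Lemma 10 fixes the status of the six vertices throughout.

**(e) $2\in B$.** Alongside each of the edges $pq_1$, $q_2q_3$ and $q_4p'$, add $k-4$ paths of length two with the same ends. The new vertices adjacent to $p$ or $p'$ are unbroken by (R1). The others are broken by (R3).

**(f) $3\in B$.** Let $r\,q\,q'$ be a triangular face of the core, with $r\in\{p,p'\}$, and let $j\ge2$ be even. The operation $\mathrm{Fan}(r,q,q';j)$ draws a path $r\,z_1\cdots z_j\,q'$ inside this face and joins every new vertex $z_i$ to $q$. Each $z_i$ has degree 3. The degrees of $r,q,q'$ increase by $1,j,1$.

Since $r$ is broken, $z_1$ is unbroken. The triangles $qz_iz_{i+1}$ then force exactly the even-indexed $z_i$ to be broken, including $z_j$. So the only unbroken neighbour of each unbroken $z_i$ is $q$.

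Apply the following fans, which lie in distinct faces.

| $k$ | Fans |
|---|---|
| odd, $k\ge7$ | $(p,q_1,q_2;k-5)$, $(p',q_2,q_1;k-5)$, $(p,q_4,q_3;k-5)$, $(p',q_3,q_4;k-5)$ |
| even, $k\ge8$ | $(p,q_1,q_2;k-4)$, $(p',q_4,q_3;k-4)$, $(p,q_2,q_3;k-6)$, $(p',q_3,q_2;k-6)$ |
| $k=6$ | $(p,q_2,q_1;2)$, $(p',q_3,q_4;2)$ |

For $k=6$, also add a second terminal at each of $q_1$ and $q_4$. Now every $q_i$ has degree $k$, while $p$ and $p'$ have degree at most 6.

While $\deg p<k$, subdivide the uppermost left terminal by a new vertex and join it to $p$. Do the same for $p'$ with the lowermost right terminal. The new vertices have degree 3 and are unbroken by (R1).

For $k\ge7$ the result is a simple plane wire. For $k=6$ it is a simple plane 4-junction, which we substitute for the unbreakable vertices in construction (c) with $u=4$. ∎

**Proof of Theorem 3.** Take an instance from Lemma 8. Replace its two leaves by two breakable vertices joined by three parallel edges. This piece has exactly two states, each breaking one of the two vertices, and both states separate its terminals. So the new graph is planar and 4-regular, and each old solution extends in exactly two ways. Finally, make the graph simple using wire (a) with $k=4$. ∎

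## 6. Counting in planar cubic graphs

We remove crossings using a gadget with negative weights, and then remove the weights by interpolation. This general plan goes back to Jerrum's work on planar matchings [J].

Allow a breakable vertex of degree 3 to carry a weight $w$. Count each solution or state with the product of the weights of its broken vertices. Equation (1) still holds. A single such vertex has signature

$$V_w=w\,[1|2|3]+[123].$$

Thus $V_1$ is an ordinary breakable vertex, and $V_0$ acts as an unbreakable one.

**Lemma 12.** *For each integer $w\ge1$ there is a simple plane gadget, made of $O(w)$ ordinary breakable vertices of degree 3, with signature $2^{w-1}V_w$.*

*Proof.* Take a triangle $b_1b_2b_3$ and a path $b_2a_2a_3b_3$. Put terminals at $b_1,a_2,a_3$. This is a triangular prism with one vertex removed, so it is a simple plane gadget. Give $b_1$ weight $w$ and the other vertices weight 1. Exactly one $b_i$ is broken.

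If $b_1$ is broken, the cycle $b_2a_2a_3b_3$ and (R1) force exactly one of $a_2,a_3$ to be broken. Both choices separate all three terminals. They contribute $2w[1|2|3]$.

If $b_2$ is broken, then $a_2$ is unbroken. Breaking $a_3$ gives $[1|2|3]$, and leaving it unbroken gives $[123]$. The case of $b_3$ is symmetric.

The signature is therefore $(2w+2)[1|2|3]+2[123]=2V_{w+1}$. The lemma follows by induction, substituting the gadget for $w$ in place of $b_1$. ∎

Two crossing edges, with their ends numbered cyclically, have signature $[13|24]$.

**Lemma 13.** *There is a plane gadget $\Xi$, with terminals $1,2,3,4$ in cyclic order, such that*

$$\langle\operatorname{sig}\Xi,\rho\rangle=-4\,\langle[13|24],\rho\rangle\quad\text{for every partition }\rho .$$

*It consists of unbreakable vertices of degree at least 3, and breakable vertices of degree 3 with weights $1$ and $-2$.*

*Proof.* Take unbreakable vertices $0,1,2,3,4$ at the corners of a convex pentagon, in this order, with terminal $i$ at vertex $i$ for $i\ge1$. The regions $012$, $023$ and $034$ triangulate the pentagon. Their sides are not edges of the gadget.

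Inside each region put an unbreakable *centre*. For each of the region's three sides, put inside the region a breakable vertex adjacent to the centre and to the two ends of that side. Give this vertex weight 1 if the side contains $0$, and weight $-2$ otherwise. The gadget is plane.

In a state, each region has exactly one unbroken side vertex. With none, the centre is cut off. With two, there is a 4-cycle through the centre and their common corner. So a state chooses one side in each region and connects the ends of that side. Choosing a side containing $0$ contributes the factor $-2$, and choosing the third side contributes the factor $1$.

Write a choice as a triple in $\{01,02,12\}\times\{02,03,23\}\times\{03,04,34\}$. Eight of the 27 triples are not states. Three use $02$ twice, three use $03$ twice, the triple $(02,23,03)$ is a cycle, and $(12,23,34)$ cuts off vertex $0$. The other nineteen are as follows.

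| Blocks of the partition | Choices | Total weight |
|---|---|---|
| 123 and 4 | (01,02,03), (01,23,03), (12,02,03), (12,23,03), (12,23,04) | $-8+4+4-2-2=-4$ |
| 234 and 1 | (02,03,04), (02,03,34), (02,23,04), (02,23,34), (01,23,34) | $-8+4+4-2-2=-4$ |
| 124 and 3 | (01,02,04), (12,02,04) | $-8+4=-4$ |
| 134 and 2 | (01,03,04), (01,03,34) | $-8+4=-4$ |
| 12 and 34 | (01,02,34), (12,03,04), (12,02,34), (12,03,34) | $4+4-2-2=4$ |
| 14 and 23 | (01,23,04) | $4$ |

Let $T$ be the sum of the four partitions with block sizes 3 and 1. The table says that

$$\operatorname{sig}\Xi=-4\bigl(T-[12|34]-[14|23]\bigr).$$

For a partition $\pi$ with two blocks, $\langle\pi,\rho\rangle=1$ exactly when $\rho$ consists of a pair $\{i,j\}$ and two singletons, and $\pi$ separates $i$ from $j$. Any pair is separated by exactly two terms of $T$. It is also separated by exactly two of $[12|34]$, $[13|24]$, $[14|23]$. Hence $T$ and $[12|34]+[13|24]+[14|23]$ pair equally with every $\rho$, which proves the lemma. ∎

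**Proof of Theorem 4.** Let $H$ be a simple graph with $\operatorname{pm}(H)$ perfect matchings. Repeatedly deleting a leaf together with its neighbour preserves this number. If an isolated vertex or the empty graph results, replace $H$ by a triangle or by two triangles joined by an edge, respectively. So we may assume that $H$ has minimum degree at least 2.

We start with Thomassen's construction (see [CMSS]). Let $G_0$ have unbreakable vertices $V(H)\cup\{r\}$. For each edge $uv$ of $H$, add a breakable vertex adjacent to $u$, $v$ and $r$. Two unbroken such vertices with a common neighbour in $V(H)$ lie on a cycle through $r$. A vertex of $H$ with no unbroken neighbour is cut off. Conversely, leaving exactly the edges of a perfect matching unbroken gives a tree. Hence $N(G_0)=\operatorname{pm}(H)$.

Draw $G_0$ with polynomially many crossings, each involving two edges, and make three changes.

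1. Replace each crossing by $\Xi$. By (1) and Lemma 13, each replacement multiplies the weighted count by $-4$.
2. Suppress the unbreakable vertices of degree 2. Replace every other unbreakable vertex by a plane tree of degree-3 vertices of weight 0. The count is unchanged.
3. Insert into every edge two copies of the following gadget from [DR]: $K_4$ minus an edge $ab$, with terminals at $a$ and $b$. Breaking both $a$ and $b$ cuts off the other two vertices. So by (R3) its states break exactly one of those two vertices and nothing else, and its signature is $2[12]$.

The result is a simple planar cubic graph $G_1$ with weights in $\{1,0,-2\}$. Its weighted count is $\pm2^{c}\operatorname{pm}(H)$, with known sign and exponent.

Let $Z(t)\in\mathbb Z[t]$ be the weighted count of $G_1$ after the weights $0$ and $-2$ are replaced by $t$ and $t-2$. Then $\deg Z\le|V(G_1)|$ and $Z(0)=\pm2^c\operatorname{pm}(H)$.

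For an integer $t\ge3$, all weights are positive integers. Lemma 12 then gives an unweighted simple planar cubic graph $G(t)$, with all vertices breakable, such that

$$N(G(t))=2^{b(t)}Z(t).$$

Both $G(t)$ and the exponent $b(t)$ are computable in time polynomial in $|V(G_1)|$ and $t$.

The values at $t=3,\dots,|V(G_1)|+3$ determine $Z$, and hence $\operatorname{pm}(H)$. For an odd prime $p$ we have $Z(p)\equiv Z(0)\pmod p$, so $p$ divides $N(G(p))$ exactly when it divides $\operatorname{pm}(H)$. Theorem C gives both hardness statements. Membership holds because solutions can be checked in polynomial time. ∎

## 7. Proof of Theorem 1

The rows partition the non-void variants by definition, and the decision column is Theorem A. Solutions can be checked in polynomial time, which gives membership in #P and in each class $\mathrm{Mod}_p\mathrm P$.

**The first two rows.** Lemma 6 gives the algorithms. If $3\in B$, the graphs of Theorem 4 are instances of the variant for every $\mathcal C$ and $U$, which gives the hardness claims. The decision problem is polynomial, so ASP-completeness would imply P = NP.

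**The last row.** Put $B'=B\setminus\{1\}$. We first show that $(B',U)$ is ASP-complete on planar multigraphs. If $B'$ contains some $k\ge5$, this is Lemma 7. Otherwise $4\in B'\subseteq\{2,3,4\}$, and since (E1) fails, Lemma 9 applies. This settles both multigraph classes.

Lemma 11 transfers the result to simple graphs. If $\mathcal C$ is the class of simple planar graphs, the failure of (E2) is exactly the condition under which Lemma 11 gives a plane wire for $(B',U)$. So the variant is ASP-complete in every case. The counting claims follow because the reductions preserve the number of solutions.

**The third row.** An instance with a breakable leaf has an even number of solutions. Consider an instance without one. In case (E2) it has no solutions, by Theorem A. In case (E1), if it has a solution, then it is connected and is not a cycle of unbreakable vertices. Suppressing its vertices of degree 2 then leaves a 4-regular multigraph with all vertices breakable, and Theorem 2 applies.

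So $N$ is always even. An instance of SAT with exactly one satisfying assignment therefore has no image with the same number of solutions, and the variant is not ASP-complete.

It remains to prove hardness of counting. In case (E1) we have $4\in B$, and Theorem 3 gives reductions that multiply the number of solutions by 2. In case (E2), $B$ contains 1 and some $k\ge6$. By the last row, $(\{k\},\{1\})$ is ASP-complete on simple planar graphs. Making all leaves breakable turns its instances into instances of our variant, and multiplies $N$ by a known power of 2. In both cases counting is #P-complete, and counting mod $p$ is $\mathrm{Mod}_p\mathrm P$-complete for every odd prime $p$. ∎
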